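\documentclass[fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\SLA}{\mathbf{SLA}}
\newcommand{\SLAL}{\mathbf{SLAL}}
\newcommand{\Emp}{\mathrm{Emp}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\Ls}{\mathrm{ls}}
\newcommand{\Dll}{\mathrm{dll}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\prv}{\mathrm{prev}}
\newcommand{\pt}{\mathit{pt}}
\newcommand{\Nat}{\mathbb{N}}

\title[Step Heaps for Entailments with Arrays]
{Deciding Entailments of Symbolic Heaps with Arrays by Step Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives short proofs of the two decidability theorems of Kimura and
Tatsuta for entailments of symbolic heaps with Presburger arithmetic and arrays.
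The first theorem allows existential quantifiers, provided that array sizes in the
succedent do not involve them. The second allows singly-linked and doubly-linked
lists in quantifier-free entailments. One idea serves for both: an invalid
entailment has a counter-model whose heap consists of boundedly many intervals
with constant contents. The existence of such a counter-model is a sentence of
Presburger arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

Separation logic~\cite{Reynolds02} is a logic for reasoning about programs that
manipulate memory. Automatic verifiers usually restrict its assertions to
symbolic heaps, and they must decide entailments between them. Berdine et
al.~\cite{BCO04} solved this problem for linked lists. Arrays add a new
difficulty, because their bounds are arithmetical terms and the two sides of an
entailment may divide the same memory in different ways.

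Kimura and Tatsuta~\cite{KT21} proved decidability for two systems with arrays.
We prove both of their theorems again, under the same hypotheses. The only
external result we use is the decidability of the first-order theory of
$(\Nat,+)$, that is, of Presburger arithmetic~\cite{Presburger29}.

The first system, $\SLA$, has points-to atoms, arrays and existential
quantifiers. Its entailments are decidable when the array sizes in the succedent
contain no existential variables (Theorem~\ref{thm:sla}). The proof
in~\cite{KT21}, first presented in~\cite{KT17}, enumerates the orderings of the
atoms and matches the two sides by a recursive translation with ten clauses. Its
correctness is shown in an extended language with terms for heap contents.

Our key notion is a \emph{step heap}, which is made of a bounded number of
intervals with constant contents. Such a heap is given by a fixed number of
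integers, so the semantics of symbolic heaps can be written out directly in
Presburger arithmetic. It remains to turn a counter-model into a step heap. For
$\SLA$ this is a counting argument. The position of a cell read by the succedent
is a sum of sizes of its atoms. Hence only boundedly many cells can be read, and
the other array cells can be set to zero.

The second system, $\SLAL$, adds singly-linked and doubly-linked lists and is
quantifier-free. Its entailments are decidable (Theorem~\ref{thm:slal}). The
proof in~\cite{KT21} removes lists from the antecedent by unroll collapse, removes
them from the succedent by proof search in a system of eleven rules, and then
calls the first procedure. We keep a form of unroll collapse, proved once for both
kinds of list. After it, filling the arrays with one fresh value gives a step
heap. No proof system is needed.

Several ingredients come from related work. Unroll collapse is due to Berdine et
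al.~\cite{BCO04}. Its extension to arrays and doubly-linked lists, by routing a
list through a fresh middle cell, is due to Kimura and
Tatsuta~\cite[Section~6]{KT21}, and Lemma~\ref{lem:collapse} is a condensed form
of their argument. Brotherston et al.~\cite{BGK17} decide a different class of
entailments, in which the values of points-to atoms in the succedent are not
quantified. They describe counter-models in Presburger arithmetic by coverings of
intervals, and they choose array contents so as to falsify points-to atoms. The
latter device is also used, one cell at a time, in~\cite[Section~7.1]{KT21}.
Outside separation logic, Bradley et al.~\cite{BMS06} use array models that are
constant between finitely many indices. What we add is the counting argument and
the use of step heaps as a common normal form for the two systems.

Section~2 recalls $\SLA$. Section~3 gives its decision procedure, and Section~4
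proves it correct. Section~5 recalls $\SLAL$, Section~6 shortens lists, and
Section~7 proves the second theorem. Section~8 concludes.

\section{Separation Logic with Arrays}

This section recalls the system $\SLA$ of~\cite{KT21}.

\subsection{Syntax}

Fix a number $\pt\ge 1$ of fields. Terms $t,u,\ldots$ are built from variables and
natural numbers by $+$. A \emph{pure formula} $\Pi$ is any formula of Presburger
arithmetic, possibly with quantifiers. \emph{Atoms} and \emph{symbolic heaps} are
\[
\sigma ::= t\mapsto(u_1,\ldots,u_\pt) \mid \Arr(t,u),
\qquad
\phi ::= \exists\vec y\,(\Pi\land\sigma_1*\cdots*\sigma_k).
\]
The empty separating conjunction is $\Emp$. We write $|\phi|$ for the number $k$
of atoms, and call $\phi$ \emph{QF} if $\vec y$ is empty. An \emph{entailment} has
the form $\varphi\vdash\{\psi_i\}_{i\in I}$, where $I$ is finite and $\varphi$ and
the $\psi_i$ are symbolic heaps. Its \emph{antecedent} is $\varphi$, and its
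\emph{succedent} is the disjunction of the $\psi_i$.

\subsection{Semantics}

A \emph{store} $s$ maps variables, and hence terms, to $\Nat$. A \emph{heap} $h$
is a finite partial map from $\Nat\setminus\{0\}$ to $\Nat^\pt$. We state the
usual semantics in a form that records which addresses belong to which atom.

A \emph{layout} of $\sigma_1*\cdots*\sigma_k$ in $(s,h)$ gives each atom a
sequence of addresses in $\Dom(h)$, called its \emph{cells}. Every address in
$\Dom(h)$ must occur exactly once in these sequences taken together, and the
following conditions must hold.
\begin{itemize}
\item The atom $t\mapsto(\vec u)$ has the single cell $s(t)$, and
$h(s(t))=s(\vec u)$.
\item The atom $\Arr(t,u)$ has the cells $s(t),s(t)+1,\ldots,s(u)$, and
$s(t)\le s(u)$.
\end{itemize}
Then $s,h\models\exists\vec y(\Pi\land\Sigma)$ holds if some store $s'$ that
agrees with $s$ outside $\vec y$ satisfies $\Pi$ and $\Sigma$ has a layout in
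$(s',h)$. We call the latter a layout of the symbolic heap. Arrays put no
condition on contents, so:
\begin{equation}\label{eq:overwrite}\tag{$\star$}
\text{a layout remains a layout when cells of its array atoms are overwritten.}
\end{equation}

A \emph{counter-model} of $\varphi\vdash\{\psi_i\}_{i\in I}$ is a pair $(s,h)$
that satisfies $\varphi$ and no $\psi_i$. An entailment is \emph{valid} if it has
no counter-model. Existential variables of $\varphi$ can be renamed and made free
without affecting validity, so we assume that $\varphi$ is QF.

\section{Decision Procedure for $\SLA$}

This section defines step heaps, translates satisfaction in them into Presburger
arithmetic, and states the first theorem.

\subsection{Step Heaps}

\begin{defi}
A heap $h$ is an \emph{$N$-step heap} if $\Dom(h)$ is a union of $N$ intervals,
possibly empty, on each of which $h$ is constant. An \emph{$N$-step counter-model}
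is a counter-model with such a heap.
\end{defi}

Take fresh variables $b_j,e_j,\vec v_j$ $(1\le j\le N)$ for the ends and the
contents of the intervals, and put
\begin{align*}
H(x,\vec z) &:= \bigvee_{j=1}^{N}(b_j\le x\le e_j\land\vec z=\vec v_j),\\
W &:= \forall x\,\vec z\,\vec z\,'\,
 \bigl(H(x,\vec z)\land H(x,\vec z\,')\to x\ne 0\land\vec z=\vec z\,'\bigr).
\end{align*}
When the values of these variables satisfy $W$, the formula $H$ defines the graph
of an $N$-step heap. Every $N$-step heap arises in this way.

\subsection{Translation}

Let $\phi$ be $\exists\vec y(\Pi\land\sigma_1*\cdots*\sigma_k)$. Let $(l_j,r_j)$
be $(t,t)$ if $\sigma_j$ is $t\mapsto(\vec u)$, and $(t,u)$ if $\sigma_j$ is
$\Arr(t,u)$. With $x,\vec z$ fresh, define
\begin{align*}
\phi^H := \exists\vec y\,\Bigl(\Pi
&\land\bigwedge_j l_j\le r_j\ \land\ \bigwedge_{i<j}(r_i<l_j\lor r_j<l_i)\\
&\land\forall x\bigl(\exists\vec z\,H(x,\vec z)\leftrightarrow
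   \bigvee_j l_j\le x\le r_j\bigr)
 \ \land\bigwedge_{t\mapsto(\vec u)\text{ in }\phi}H(t,\vec u)\Bigr).
\end{align*}
For an entailment $J=(\varphi\vdash\{\psi_i\}_{i\in I})$, let $T_N(J)$ be the
existential closure of
\[
W\land\varphi^H\land\bigwedge_{i\in I}\neg\,\psi_i^H .
\]

\begin{lem}\label{lem:translation}
The Presburger sentence $T_N(J)$ is true if and only if $J$ has an $N$-step
counter-model.
\end{lem}
\begin{proof}
Suppose that $H$ defines the graph of $h$. The conjuncts after $\Pi$ say that the
intervals $[l_j,r_j]$ are nonempty, are disjoint, and have union $\Dom(h)$, and
that the points-to atoms have the right contents. This is the definition of a
layout. Hence $\phi^H$ holds under $s$ if and only if $s,h\models\phi$.
\end{proof}

\subsection{Decidability Theorem}

An entailment satisfies the \emph{size condition} if, for each $i$, every array
atom of $\psi_i=\exists\vec y_i(\Pi_i\land\Sigma_i)$ has the form $\Arr(t,t+u)$,
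where $u$ contains no variable of $\vec y_i$. The term $t$, the points-to atoms
and $\Pi_i$ are unrestricted.

\begin{prop}[Step Counter-Models for $\SLA$]\label{prop:sla}
An invalid entailment $\varphi\vdash\{\psi_i\}_{i\in I}$ that satisfies the size
condition has an $N$-step counter-model for
$N=|\varphi|+2\sum_{i\in I}2^{|\psi_i|}$.
\end{prop}

We prove this in the next section. It gives the first theorem.

\begin{thm}[{\cite[Theorem 3.4]{KT21}}]\label{thm:sla}
Validity is decidable for the entailments of $\SLA$ that satisfy the size
condition.
\end{thm}
\begin{proof}
Take $N$ from Proposition~\ref{prop:sla}. By Lemma~\ref{lem:translation}, $J$ is
valid if and only if the Presburger sentence $T_N(J)$ is false.
\end{proof}

\section{Correctness of the Decision Procedure}

This section bounds the number of cells that the succedent can read.

\begin{proof}[Proof of Proposition~\ref{prop:sla}]
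Let $(s,h)$ be a counter-model, and fix a layout of $\varphi$ in it. In the
succedent, define the \emph{size} of a points-to atom to be $1$ and that of
$\Arr(t,t+u)$ to be $s(u)+1$. The \emph{position} of $a\in\Dom(h)$ is the number
of elements of $\Dom(h)$ below $a$. Call $a$ \emph{visible} if its position is the
total size of some set of atoms of some $\psi_i$. Distinct addresses have distinct
positions, so at most $\sum_i 2^{|\psi_i|}$ addresses are visible.

Obtain $h'$ from $h$ by writing $(0,\ldots,0)$ into every invisible cell of the
array atoms of $\varphi$. Then $s,h'\models\varphi$ by \eqref{eq:overwrite}. To
see that $h'$ is an $N$-step heap, start from the $|\varphi|$ intervals occupied
by the atoms of $\varphi$ and cut out each visible address as an interval of its
own. Each cut adds at most two intervals, and $h'$ is constant on every resulting
interval.

Suppose that $s,h'\models\psi_i$, and fix values of $\vec y_i$ and a layout that
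witness this. The layout divides $\Dom(h')=\Dom(h)$ into intervals. By the size
condition their lengths are the sizes defined above, whatever the values of
$\vec y_i$ are. The position of the cell of a points-to atom is therefore the
total size of the atoms lying to its left, so this cell is visible. Thus every
overwritten cell belongs to an array atom of $\psi_i$. Restoring these cells gives
$s,h\models\psi_i$ by \eqref{eq:overwrite}, a contradiction. Hence $(s,h')$ is a
counter-model.
\end{proof}

\begin{exa}
In $\Arr(x,x+99)\vdash\exists y\,y'z\,(z>0\land y\mapsto z*\Arr(y',y'+98))$ the
sizes are $1$ and $99$. Only the addresses $x$, $x+1$ and $x+99$ are visible, so
the contents of the other cells do not affect whether a heap is a counter-model.
\end{exa}

\section{Separation Logic with Arrays and Lists}

This section recalls $\SLAL$ and extends the translation to it.

\subsection{Syntax and Semantics}

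From now on $\pt=2$, and we write $h(a)=(\nxt(a),\prv(a))$. The system $\SLAL$
adds two \emph{list atoms}, interpreted as the least solutions of
\begin{align*}
\Ls(t,u) &\iff (t=u\land\Emp)\lor\exists xz\,(t\mapsto(x,z)*\Ls(x,u)),\\
\Dll(t,u,v,w) &\iff (t=u\land v=w\land\Emp)\lor
  \exists x\,(t\mapsto(x,w)*\Dll(x,u,v,t)).
\end{align*}
Lists may be cyclic. All symbolic heaps in an entailment of $\SLAL$ are QF.

Unfolding the definitions gives the following conditions on layouts. A list atom
has cells $a_1,\ldots,a_n$ for some $n\ge 0$.
\begin{itemize}
\item For $\Ls(t,u)$, put $a_{n+1}=s(u)$. We require $a_1=s(t)$ and
$\nxt(a_j)=a_{j+1}$ for $1\le j\le n$.
\item For $\Dll(t,u,v,w)$, we require the same. In addition, putting $a_0=s(w)$,
we require $a_n=s(v)$ and $\prv(a_j)=a_{j-1}$ for $1\le j\le n$.
\end{itemize}
Property \eqref{eq:overwrite} still holds.

\subsection{Translation}

\begin{lem}\label{lem:lists}
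Given $N$ and an entailment $J$ of $\SLAL$, it is decidable whether $J$ has an
$N$-step counter-model.
\end{lem}
\begin{proof}
Let $a_1,\ldots,a_n$ be the cells of a list atom in an $N$-step heap. The cells
$a_1,\ldots,a_{n-1}$ have the distinct next fields $a_2,\ldots,a_n$, and the heap
takes at most $N$ values. Hence $n\le N+1$.

So, in $N$-step heaps, we may replace each list atom by the disjunction of its
unfoldings with $0,\ldots,N+1$ cells. Each unfolding consists of existential
quantifiers, equations and points-to atoms. Distributing $*$ turns each symbolic
heap $\phi$ of $J$ into a finite disjunction of symbolic heaps of $\SLA$. Define
$\phi^H$ as the disjunction of their translations. The proof of
Lemma~\ref{lem:translation} then applies to $T_N(J)$ unchanged.
\end{proof}

\section{Unroll Collapse}

This section shows that the lists of the antecedent can be assumed short.

Fix an entailment $J=(\varphi\vdash\{\psi_i\}_{i\in I})$ of $\SLAL$. Given
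$(s,h)$, a number is \emph{named} if it is $s(t)$ for an argument $t$ of an atom
of $J$. A number $c>0$ is \emph{fresh} if it exceeds all named numbers, all
addresses in $\Dom(h)$, and all numbers stored in $h$.

\begin{lem}[Unroll Collapse]\label{lem:collapse}
Let $(s,h)$ be a counter-model of $J$ with $\Dom(h)$ of least cardinality. In any
layout of $\varphi$ in $(s,h)$, every list atom has at most three cells.
\end{lem}
\begin{proof}
Suppose that a list atom $\lambda$ of $\varphi$ has cells $a_1,\ldots,a_n$ with
$n\ge 4$, and let $c$ be fresh. Form a heap $h'$, with fields $\nxt'$ and $\prv'$,
by deleting $a_2,\ldots,a_{n-1}$, adding $c$, and setting
\[
\nxt'(a_1)=c,\quad \nxt'(c)=a_n,\quad
\begin{cases}
\prv'(a_n)=c,\ \ \prv'(c)=a_1 & \text{if $\lambda$ is a $\Dll$ atom},\\
\prv'(c)=0 & \text{if $\lambda$ is an $\Ls$ atom}.
\end{cases}
\]
All other fields are kept. Giving $\lambda$ the cells $a_1,c,a_n$ shows that
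$s,h'\models\varphi$. Since $h'$ is smaller than $h$, some $\psi_i$ holds in
$(s,h')$. Fix a layout of it.

As $c$ exceeds all named numbers, it is a cell of a list atom $\mu$ of $\psi_i$,
and it is not the first one. The cell before it is $a_1$, because no other next
field contains $c$. Replace $c$ by $a_2,\ldots,a_{n-1}$ in the sequence of $\mu$.
Now every address of $h$ occurs exactly once, and $\mu$ keeps its first cell. We
check that the result is a layout in $(s,h)$. This gives $s,h\models\psi_i$, a
contradiction.

\emph{Next fields.} Among the addresses common to $h$ and $h'$, the next field
changed only at $a_1$. This cell belongs to $\mu$, where the links
$a_1\to c\to a_n$ of $h'$ have been replaced by the links
$a_1\to a_2\to\cdots\to a_n$ of $h$. So all conditions on next fields hold.

\emph{Prev fields.} Among the common addresses, the prev field can have changed
only at $a_n$, and then its value in $h'$ is $c$. Only points-to atoms and $\Dll$
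atoms constrain a prev field, and they require it to be named or to be the
preceding cell of the same atom. So no atom other than $\mu$ constrains a changed
prev field, and we are done unless $\mu$ is a $\Dll$ atom. In that case
$\prv'(c)=a_1\ne 0$, so $\lambda$ is a $\Dll$ atom too. The last cell of $\mu$ is
named, so it is not $c$. Hence $\mu$ keeps its last cell, and $a_1,c,a_n$ were
consecutive in $\mu$. After the replacement, $a_2,\ldots,a_n$ are preceded by
$a_1,\ldots,a_{n-1}$, and these are their prev fields in $h$.
\end{proof}

\section{Decidability of the Entailment Problem for $\SLAL$}

This section makes the arrays constant and derives the second theorem.

\begin{prop}[Step Counter-Models for $\SLAL$]\label{prop:slal}
An invalid entailment $\varphi\vdash\{\psi_i\}_{i\in I}$ of $\SLAL$ has a
$3|\varphi|$-step counter-model.
\end{prop}
\begin{proof}
Take a counter-model $(s,h)$ and a layout of $\varphi$ as in
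Lemma~\ref{lem:collapse}, and let $c$ be fresh. Obtain $h'$ by writing $(c,c)$
into every cell of the array atoms of $\varphi$. Then $s,h'\models\varphi$ by
\eqref{eq:overwrite}. The heap $h'$ is a $3|\varphi|$-step heap, since each array
is now constant and each other atom has at most three cells.

Suppose that $s,h'\models\psi_i$, and fix a layout. In a points-to atom or a list
atom, the next field of each cell is named or lies in $\Dom(h')=\Dom(h)$, so it is
not $c$. Thus every overwritten cell belongs to an array atom of $\psi_i$.
Restoring these cells gives $s,h\models\psi_i$ by \eqref{eq:overwrite}, a
contradiction. Hence $(s,h')$ is a counter-model.
\end{proof}

\begin{thm}[{\cite[Theorem 8.1]{KT21}}]\label{thm:slal}
Validity is decidable for the entailments of $\SLAL$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:lists} with $N=3|\varphi|$. By Proposition~\ref{prop:slal},
the entailment is valid if and only if it has no $N$-step counter-model.
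\end{proof}

\section{Conclusion}

We have reduced validity in $\SLA$, under the size condition, and validity in
$\SLAL$ to one Presburger sentence that asserts the existence of a step
counter-model. The translation itself needs no restriction on the entailment. The
hypotheses of the two theorems serve only to bound the number of steps. The bound
is exponential in the number of atoms for $\SLA$ and linear for $\SLAL$. We have
not compared the practical efficiency of the resulting procedures with that of the
implementation in~\cite{KT17}.

\end{document}
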